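# A short proof of the bound $(1+o(1))d^2/\log d$ for the strong chromatic index of $K_{t,t}$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi, Bradshaw, Dhawan and Xu proved that every $K_{t,t}$-free graph of maximum degree $d$ has strong chromatic index at most $(1+o(1))d^2/\log d$. This settled a conjecture of Mahdian in a strong form. We give a short proof whose only outside tools are the inequalities of Markov and Chebyshev and the symmetric local lemma. The proof also gives an explicit error term that is uniform in $t$.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. Two distinct edges of a graph $G$ *conflict* if an end of one is equal or adjacent to an end of the other. An *induced matching* is a set of edges no two of which conflict. A *strong edge colouring* is an edge colouring whose colour classes are induced matchings. The *strong chromatic index* $\chi'_s(G)$ is the least number of colours in such a colouring, or equivalently the least number of induced matchings that cover $E(G)$.

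### Previous results

Let $G$ have maximum degree $d$. Greedy colouring gives $\chi'_s(G)\le 2d^2$. Mahdian [10] proved that $\chi'_s(G)\le(2+o(1))d^2/\log d$ if $G$ is $C_4$-free, and conjectured the same bound for graphs with no $K_{t,t}$ subgraph. He also showed that some graphs of large girth need $(\frac12-o(1))d^2/\log d$ colours.

The theorems of Alon, Krivelevich and Sudakov [2] and Vu [15] on locally sparse graphs give $O_t(d^2/\log d)$ for $K_{t,t}$-free graphs. The short counting argument of Hurley and Pirot [7] gives a leading constant that is linear in $t$; see [3, Theorem 1.3]. The best known bound is the following.

**Theorem A** (Bi, Bradshaw, Dhawan and Xu [3, Theorem 1.5]). *Fix $\varepsilon>0$ and $t\ge2$. If $G$ is $K_{t,t}$-free and its maximum degree $d$ is sufficiently large in terms of $\varepsilon$ and $t$, then $\chi'_s(G)\le(1+\varepsilon)d^2/\log d$.*

To my knowledge, the proof in [3] is the only previous one. It runs a colouring nibble on the square of the line graph, where some codegrees are large. To deal with these, it classifies pairs as friends or strangers and tracks six families of quantities. Their concentration uses the Hajnal–Szemerédi theorem and a version of Talagrand's inequality with exceptional outcomes.

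### What is new

We give a much shorter proof of the following statement, which immediately implies Theorem A.

**Theorem 1.** *There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and $t\ge2$ be integers with $17t\log\log d<\log d$. Then every $K_{t,t}$-free graph $G$ of maximum degree at most $d$ satisfies*
$$\chi'_s(G)\le \frac{d^2}{\log d-17t\log\log d}.$$

In particular, the bound $(1+o(1))d^2/\log d$ holds whenever $t=o(\log d/\log\log d)$.

Two choices make the proof short.

1. **We delete vertices of $G$, and never work in the square of its line graph.** We build a single random induced matching in small steps. What remains after each step is an induced subgraph of $G$, so it is still $K_{t,t}$-free. Only two maximum degrees need to be tracked.
2. **The steps need no exponential concentration.** A vertex whose degree does not shrink enough is simply discarded, and Chebyshev's inequality shows that this is rare. The exponentially small probabilities required by the local lemma come afterwards, from independent copies of the finished matching.

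Sections 2–4 contain the whole proof of Theorem 1. The argument of [3] also works for list colouring, and Section 5, which is not needed for Theorem 1, recovers that extension. We do not reprove the general criterion [3, Theorem 1.7] or its applications to colourings at larger distances.

### Credit for the ingredients

The nibble method goes back to Ajtai, Komlós and Szemerédi [1] and Rödl [14]. See [4, 5] for recent independent-set nibbles that discard vertices of high degree. Equalizing coins are standard [11] and are also used in [3]. Lemma 2 is the Kővári–Sós–Turán double count [9], and Lemma 3 is a form of the Chernoff bound of Panconesi and Srinivasan [12].

Lowering the maximum degree by batches of random matchings follows Pippenger and Spencer [13] and Kahn [8]. A similar scheme, with locally sampled independent sets, was recently used in [16] to colour the vertices of $K_{t,t,t}$-free graphs. That result does not apply to squares of line graphs, which contain large cliques.

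## 2. Preliminaries

Fix $G$, $d$ and $t$ as in Theorem 1, and put
$$L=\log d,\qquad \rho=1-\frac1L,\qquad \delta=L^{-3},\qquad \Lambda=L-16t\log L .$$
By hypothesis, $t\log L<\Lambda<L$. All estimates below hold once $d$ exceeds an absolute constant. Since $\rho\ge e^{-1/(L-1)}$, we have
$$\rho^i d\ \ge\ e^{-\Lambda}d\ =\ L^{16t}\qquad\text{for }0\le i\le (L-1)\Lambda. \tag{1}$$

We regard a set $F$ of edges as a graph. Its maximum degree is $\Delta(F)$, and $F[U]$ is the set of its edges with both ends in $U$.

We use the local lemma in its symmetric form [6, 11].

**Local lemma.** *Suppose that each of finitely many events has probability at most $P$ and is mutually independent of all but at most $K$ of the others, where $K\geq1$. If $4PK\le1$, then with positive probability none of the events occurs.*

The next lemma is the only place where $K_{t,t}$-freeness is used.

**Lemma 2.** *Let $a,m\ge L^{15t}$. Let $H$ be a $K_{t,t}$-free graph with $\Delta(H)\le a$, and let $S\subseteq V(H)$ with $|S|\le m$. Write $n_x=|N_H(x)\cap S|$. Then*
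$$\sum_{x\in V(H)}n_x^2\le 2\delta^3am^2 .$$

*Proof.* Call $x$ *heavy* if $n_x\ge\delta^3m$. Since $\sum_x n_x\le am$, the vertices that are not heavy contribute at most $\delta^3am^2$.

As $\delta^3m\ge2t$, a heavy vertex is a common neighbour of at least $(\delta^3m/2)^t$ ordered $t$-tuples of distinct vertices of $S$. There are at most $m^t$ such tuples, and each has fewer than $t$ common neighbours. So the number of heavy vertices is at most
$$t(2/\delta^3)^t\le L^{10t}\le\delta^3a .$$
Each of them contributes at most $m^2$. ∎

**Lemma 3.** *Let $0\le\alpha<\kappa\le1$ and $N>0$. Consider at most $N$ events such that, for every $j$, any $j$ of them occur simultaneously with probability at most $(1-\kappa)^j$. Let $X$ be the number that occur. Then*
$$\Pr\big(X\ge(1-\alpha)N\big)\le\exp\Big(-\frac{(\kappa-\alpha)^2N}{4\kappa}\Big).$$

*Proof.* For $x>0$, expanding $(1+x)^X$ as a sum over subsets of the events gives
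$$\mathbb E(1+x)^X\le\big(1+x(1-\kappa)\big)^N\le(1+x)^Ne^{-x(1-x)\kappa N}.$$
By Markov's inequality, the probability in question is at most $e^{x\alpha N-x(1-x)\kappa N}$. Take $x=(\kappa-\alpha)/(2\kappa)$. ∎

## 3. One random induced matching

An *$(a,b)$-pair* $(U,F)$ consists of a vertex set $U\subseteq V(G)$ with $\Delta(G[U])\le a$ and an edge set $F\subseteq E(G[U])$ with $\Delta(F)\le b$.

### One step

Let $(U,F)$ be an $(a,b)$-pair with $a,b\ge L^{15t}$. Put
$$p=\frac1{Lab},\qquad\theta=\rho-\delta .$$
For $v\in U$, let $T(v)$ be the set of edges of $F$ that have an end in $N_G(v)$. Then $|T(v)|\le ab$. Every edge of $F$ that conflicts with an edge $uv\in F$ lies in $T(u)\cup T(v)$.

A *step* is the following experiment.

1. Mark each edge of $F$ independently with probability $p$. Let $M$ be the set of marked edges that conflict with no other marked edge.
2. Each $v\in U$ independently tosses a coin that shows heads with probability $\theta(1-p)^{-|T(v)|}$. This number is at most $1$, since $(1-p)^{|T(v)|}\ge1-pab=\rho$. Say that $v$ *survives* if its coin shows heads and no edge of $T(v)$ is marked. Thus each vertex survives with probability exactly $\theta$.
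3. Let $U'$ be the set of surviving vertices that have at most $\rho a$ surviving neighbours in $G[U]$ and at most $\rho b$ surviving neighbours in $F$. Let $F'=F[U']$.

We make the random choices using one independent uniform number in $[0,1]$ for each vertex and each edge of $G$. Two properties follow directly from the definition.

**(P1)** The set $M$ is an induced matching of $G$, and $(U',F')$ is a $(\rho a,\rho b)$-pair. No vertex of $U'$ is equal or adjacent to an end of an edge of $M$.

**(P2)** Whether $v\in U'$, and which edges at $v$ lie in $M$, depend only on the restrictions of $U$, $F$ and the random numbers to the ball of radius $3$ about $v$ in $G$.

**Lemma 4.** *Every $e\in F$ satisfies*
$$\Pr(e\in M)\ge\frac{1-2/L}{Lab}\qquad\text{and}\qquad\Pr(e\in F')\ge\rho^2(1-7\delta).$$

*Proof.* The edge $e$ conflicts with at most $2ab$ edges of $F$. So $\Pr(e\in M)\ge p(1-2abp)$, which is the first inequality.

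Let $I_v$ be the indicator that $v$ survives. For distinct $u,v\in U$, write $\tau=|T(u)\cap T(v)|$. Then
$$\mathbb E[I_uI_v]=\theta^2(1-p)^{-\tau}\ge\theta^2, \tag{2}$$
and hence
$$\operatorname{Cov}(I_u,I_v)=\mathbb E[I_uI_v]\big(1-(1-p)^\tau\big)\le p\tau .$$

Let $m\in\{a,b\}$ and let $S\subseteq U$ with $|S|\le m$. Put $X=\sum_{v\in S}I_v$, and write $n_x=|N_G(x)\cap S|$ for $x\in U$. An edge $xy\in F$ lies in $T(v)$ for at most $n_x+n_y$ vertices $v\in S$. Therefore
$$
\begin{aligned}
\operatorname{Var}X&\le m+p\sum_{u,v\in S}|T(u)\cap T(v)|
\le m+p\sum_{xy\in F}(n_x+n_y)^2\\
&\le m+2pb\sum_{x\in U}n_x^2
\le m+\frac{4\delta^3m^2}{L}\le\delta^3m^2 .
\end{aligned}
$$
The fourth inequality is Lemma 2 applied to $G[U]$. Since $\mathbb EX\le\rho m-\delta m$, Chebyshev's inequality gives
$$\Pr(X>\rho m)\le\delta. \tag{3}$$

Now let $e=uv$. By (2), both $u$ and $v$ survive with probability at least $\theta^2$. Apply (3) to their two neighbourhoods in $G[U]$ with $m=a$, and to their two neighbourhoods in $F$ with $m=b$. This gives
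$$\Pr(e\in F')\ge\theta^2-4\delta\ge\rho^2-6\delta\ge\rho^2(1-7\delta).\qquad∎$$

### Iterating the step

In each step, the probability that an edge is still present falls by a factor of about $\rho^2$, while the marking probability rises by the factor $\rho^{-2}$. So each of about $L^2$ steps gives the edge the same chance of being chosen.

**Lemma 5.** *Let $D\ge d/L^2$, and let $F\subseteq E(G)$ satisfy $\Delta(F)\le D$. There is a random induced matching $M\subseteq F$ of $G$ such that*
$$\Pr(e\in M)\ge\frac{\Lambda-10}{dD}\qquad\text{for every }e\in F.$$
*It is a function of independent random variables attached to the vertices and edges of $G$. Its edges at a vertex $v$ depend only on the variables in the ball of radius $3L^2$ about $v$.*

*Proof.* Let $r=\lceil(L-1)\Lambda\rceil$, so that $r\le L^2$. Start from $(U_0,F_0)=(V(G),F)$. For $i=0,\dots,r-1$, apply a step to $(U_i,F_i)$ with fresh random numbers and with
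$$a=\rho^id,\qquad b=\rho^iD .$$
Call the result $M_i$ and $(U_{i+1},F_{i+1})$. The step is allowed: $(U_i,F_i)$ is an $(a,b)$-pair by (P1), and $a,b\ge L^{16t-2}\ge L^{15t}$ by (1).

By (P1), the sets $M_i$ are disjoint and their union $M$ is an induced matching. Since $F_i=F[U_i]$, the locality statement follows by applying (P2) $r$ times.

By Lemma 4, and since $i\delta\le1/L$,
$$\Pr(e\in M_i)\ge\rho^{2i}(1-7\delta)^i\cdot\frac{1-2/L}{L\rho^{2i}dD}\ge\frac{1-9/L}{LdD}.$$
Summing over $i$ and using $\Lambda<L$, we obtain
$$\Pr(e\in M)\ge\frac{(1-1/L)(1-9/L)\Lambda}{dD}\ge\frac{\Lambda-10}{dD}.\qquad∎$$

## 4. Covering the edges

Put $k=\lceil d^{3/2}/(\Lambda-13)\rceil$.

**Lemma 6.** *Let $D\ge d/L^2$, and let $F\subseteq E(G)$ satisfy $\Delta(F)\le D$. There are $k$ induced matchings of $G$ whose removal from $F$ leaves maximum degree at most $D-\sqrt d$.*

*Proof.* Take $k$ independent copies of the matching $M$ from Lemma 5. Put $\alpha=\sqrt d/D$ and $\kappa=(1+2/L)\alpha$. Note that $\alpha\le L^2/\sqrt d\le 1/(2L)$.

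Fix a vertex $v$ and a set of $j$ edges of $F$ at $v$. A matching contains at most one of these edges, so the corresponding events $e\in M$ are disjoint. The probability that all $k$ copies miss all $j$ edges is therefore at most
$$\Big(1-j\,\frac{\Lambda-10}{dD}\Big)^k\le e^{-j(1+3/L)\alpha}\le(1-\kappa)^j .$$
The last inequality uses $e^{-y}\le1-y+y^2/2$ and $\alpha\le1/(2L)$.

Let $B_v$ be the event that more than $D-\sqrt d=(1-\alpha)D$ edges of $F$ at $v$ are missed by all the copies. Lemma 3 with $N=D$ gives
$$\Pr(B_v)\le\exp\Big(-\frac{\sqrt d}{2L^2}\Big).$$
By locality, $B_v$ is mutually independent of the events $B_w$ with $w$ at distance more than $6L^2$ from $v$. This excludes at most $d^{6L^2+1}\le e^{7L^3}$ events. Since $\sqrt d$ grows faster than any power of $L$, the local lemma gives an outcome in which no $B_v$ occurs. ∎

**Proof of Theorem 1.** Start with $F=E(G)$ and $D=d$. While $D\ge d/L^2$, remove from $F$ the $k$ matchings given by Lemma 6, and decrease $D$ by $\sqrt d$. This happens at most $\sqrt d$ times.

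At the end, $\Delta(F)<d/L^2$. Each remaining edge conflicts with fewer than $2d\,\Delta(F)$ other remaining edges. So these edges can be coloured greedily with at most $2d^2/L^2$ new colours. Altogether,
$$\chi'_s(G)\le k\sqrt d+\frac{2d^2}{L^2}\le\frac{d^2}{\Lambda-13}+\frac{3d^2}{L^2}\le\frac{d^2}{\Lambda-16}\le\frac{d^2}{L-17t\log L}.\qquad∎$$

## 5. Supplement: list colouring

For list colouring we use the same step, but run it for all colours in parallel.

**Theorem 7.** *Under the hypotheses of Theorem 1, suppose that every edge has a list of at least $d^2/R_0$ colours, where $R_0=\log d-17t\log\log d$. Then $G$ has a strong edge colouring from these lists.*

*Proof.* We may assume that the lists are finite. An *$(a,b,\ell)$-state* consists of a strong colouring of some of the edges from their lists, together with an $(a,b)$-pair $(U_c,F_c)$ for each colour $c$, such that:

- no vertex of $U_c$ is equal or adjacent to an end of an edge coloured $c$;
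- the edges of $F_c$ are uncoloured and have $c$ in their lists;
- every uncoloured edge lies in at least $\ell$ of the sets $F_c$.

By deleting edges from the sets $F_c$, we may always assume that every uncoloured edge lies in exactly $\lceil\ell\rceil$ of them. The *ratio* of the state is $R=ab/\ell$. Initially there is a $(d,d,d^2/R_0)$-state, whose ratio is $R_0$. Put $\sigma=(1-21/L)/L$.

**Claim.** *Suppose there is an $(a,b,\ell)$-state with $a,b,\ell\ge L^{15t}$, with $a,b\le d$, and with $1/16\le R\le L$. Then there is an $(a',b',\ell')$-state, of ratio $R-\sigma$, where*
$$a'=\rho a,\qquad b'=\rho(1-9\delta)(1-\sigma/R)\,b,\qquad\ell'=\rho^2(1-9\delta)\,\ell .$$

*Proof of the claim.* Apply a step independently to each pair $(U_c,F_c)$, obtaining $M_c$ and $(U'_c,F'_c)$. Give each edge of $\bigcup_cM_c$ a colour $c$ for which it lies in $M_c$. Let $F''_c$ be the set of edges of $F'_c$ that remain uncoloured. By (P1), the pairs $(U'_c,F''_c)$ give the required state unless one of the following events occurs.

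*The event $A_e$: a previously uncoloured edge $e$ lies in fewer than $\ell'$ of the sets $F'_c$.* The $\lceil\ell\rceil$ events "$e\notin F'_c$", for $c$ with $e\in F_c$, are independent. By Lemma 4, we can bound $\Pr(A_e)$ using Lemma 3 with
$$N=\lceil\ell\rceil,\qquad\kappa=\rho^2(1-7\delta),\qquad\alpha=\rho^2(1-9\delta).$$

*The event $B_{v,c}$: a vertex $v$ incident with $F_c$ has degree more than $b'$ in $F''_c$.* Condition on the step for colour $c$. At most $\rho b$ edges of $F'_c$ meet $v$, and each of them lies in $F_{c'}$ for at least $\ell-1$ colours $c'\neq c$. The matchings $M_{c'}$ are independent, and each has at most one edge at $v$. So, as in Lemma 6, any $j$ of these edges all remain uncoloured with probability at most
$$\exp\Big(-j(\ell-1)\frac{1-2/L}{Lab}\Big)\le\exp\Big(-j\,\frac{1-3/L}{LR}\Big)\le\Big(1-\frac{1-11/L}{LR}\Big)^j .$$
The last inequality uses $1/(LR)\le16/L$. We can therefore bound $\Pr(B_{v,c})$ using Lemma 3 with
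$$N=\rho b,\qquad\kappa=\frac{1-11/L}{LR},\qquad\alpha=\frac\sigma R+9\delta,$$
since these values satisfy $(1-\alpha)N\le b'$.

In both cases $\kappa-\alpha\ge\delta$; in the second case this uses $R\le L$. Hence every bad event has probability at most $e^{-\delta^2N/4}\le e^{-L^2}$.

Assign $A_e$ to an end of $e$, and $B_{v,c}$ to $v$. Each vertex is assigned at most $d+d\lceil\ell\rceil$ events, and $\ell\le16d^2$. By (P2), each event depends only on the random numbers in the ball of radius $4$ about its vertex. So each event is mutually independent of all but $d^{O(1)}=e^{O(L)}$ others, and the local lemma proves the claim.

Apply the claim repeatedly, as long as the ratio is at least $1/16$. We check its hypotheses. The parameters $a$, $b$ and $R$ only decrease. Suppose that the ratio $R=R_0-i\sigma$ after $i$ applications is at least $1/16$. Then $i\le(L-1)\Lambda$, because $R_0\le\Lambda-22\le\sigma(L-1)\Lambda$. By (1),
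$$a=\rho^id\ge L^{16t},\qquad\ell=\frac{(1-9\delta)^ia^2}{R_0}\ge\frac{a^2}{2L},\qquad b=\frac{R\ell}a\ge\frac a{32L}.$$
All three are at least $L^{15t}$, as required.

We thus reach a state with $R<1/16$. Put $n=\lceil\ell\rceil$. Let each uncoloured edge $e$ choose, independently and uniformly, one of the $n$ colours $c$ with $e\in F_c$. For conflicting edges $e,f\in F_c$, the event that both choose $c$ has probability $n^{-2}$. An edge of $F_c$ conflicts with at most $2ab$ edges of $F_c$, so each such event is mutually independent of all but at most $4abn$ others. Since $4n^{-2}\cdot4abn\le16R<1$, the local lemma completes the colouring. ∎
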